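\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inj}{\leq_i}
\newcommand{\strong}{\leq_s}
\newcommand{\RI}{\mathcal R}
\newcommand{\LI}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\StS}{\mathsf{StS}}
\newcommand{\scat}{\mathsf{Scat}}
\newcommand{\lin}{\mathsf{Lin}}
\newcommand{\Col}{\mathrm{Col}(\omega_1,{<}\kappa)}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Strongly surjective linear orders: classification and complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear order is strongly surjective if each of its non-empty suborders is an order preserving image of it. Camerlo, Carroy and Marcone proved that the countable strongly surjective orders form a $\check{\mathrm D}_2(\mathbf\Pi^1_1)$-complete set. We classify these orders, and we find their exact complexity at every Hausdorff rank. We also show that, relative to an inaccessible cardinal, it is consistent with $\Diamond$ that there are no other strongly surjective orders. This answers a question of the same authors.
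\end{abstract}

\keywords{Linear orders, epimorphisms, indecomposable orders, Borel hierarchy, Aronszajn lines}
\subjclass[2020]{03E15, 06A05, 03E35}
\maketitle

\section{Introduction}

For non-empty linear orders $K$ and $L$, write $K\inj L$ if $K$ embeds into $L$. Write $K\strong L$ if there is an \emph{epimorphism}, that is, an order preserving surjection, from $L$ onto $K$. The second relation implies the first. The corresponding equivalence relations are $\equiv_i$ (\emph{equimorphism}) and $\equiv_s$.

\begin{definition}[\cite{CCM2}]
An order $L$ is \emph{strongly surjective} if $K\strong L$ for all $K\inj L$.
\end{definition}

Camerlo, Carroy and Marcone showed that the strongly surjective ordinals are the $\omega^\alpha m$ with $\alpha<\omega_1$ and $0<m<\omega$ \cite{CCM1}. They also showed that a countable non-scattered $L$ is strongly surjective exactly when $\Q\strong L$ \cite{CCM2}. The main theorem of \cite{CCM2} says that the set $\StS$ of countable strongly surjective orders is complete for $\check{\mathrm D}_2(\mathbf\Pi^1_1)$, the class of unions of an analytic and a coanalytic set. The coanalytic part consists of the scattered members of $\StS$. It is handled by an effective uniformization argument, which does not tell which orders these are. The later papers on strong surjectivity known to us \cite{Sou,PM} concern uncountable orders.

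Our first result describes the scattered members of $\StS$. A countable scattered order is \emph{right indecomposable} if it embeds into each of its non-empty final segments. \emph{Left indecomposable} is defined symmetrically, and \emph{indecomposable} means one or the other. Let $\RI$ and $\LI$ be the classes of infinite right and left indecomposable orders. A \emph{minimal decomposition} of a countable scattered $L$ is a shortest sequence $(P_1,\dots,P_n)$ of indecomposable orders with $L\equiv_iP_1+\dots+P_n$. It exists, and it is unique up to termwise equimorphism (Laver \cite{Lav} and Jullien \cite{Jul}; see \cite{Mon}). For an order $M$ put
\begin{gather*}
r(M)=\{A\in\RI\mid A\inj M\},\qquad l(M)=\{B\in\LI\mid B\inj M\},\\
g(M)=\{(A,B)\in\RI\times\LI\mid A+B\inj M\}.
\end{gather*}
These sets are quasi-ordered by $\inj$, the last one coordinatewise. Call a quasi-order \emph{topped} if it is empty or has a greatest element.

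\begin{definition}\label{coherent}
A minimal decomposition $(P_1,\dots,P_n)$ of $L$ is \emph{coherent} if:
\begin{enumerate}
\item[(a)] $l(L)=l(P_1)$ and $r(L)=r(P_n)$, and both sets are topped;
\item[(b)] $J_k=g(P_k+P_{k+1})\setminus\big(g(P_k)\cup g(P_{k+1})\big)$ is topped for $1\leq k<n$;
\item[(c)] $g(P_i+\dots+P_j)=\bigcup_{i\leq k<j}g(P_k+P_{k+1})$ for $1\leq i<j\leq n$.
\end{enumerate}
\end{definition}

From a coherent decomposition we build an explicit order $U(P_1,\dots,P_n)$, equimorphic to $P_1+\dots+P_n$ (Definition \ref{defU}).

\begin{theorem}\label{classification}
Let $L$ be a countable scattered order with minimal decomposition $(P_1,\dots,P_n)$.
\begin{enumerate}
\item $L$ is equimorphic to a strongly surjective order if and only if $(P_1,\dots,P_n)$ is coherent.
\item $L$ is strongly surjective if and only if $(P_1,\dots,P_n)$ is coherent and $U(P_1,\dots,P_n)\strong L$.
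\end{enumerate}
Thus $\Q$ and the orders $U(P_1,\dots,P_n)$, one for each coherent sequence of equimorphism types, list the countable strongly surjective orders up to $\equiv_s$, without repetitions.
\end{theorem}

The second result sharpens the main theorem of \cite{CCM2}. Here $\scat$ is the set of countable scattered orders, and $2\alpha$ is the ordinal product.

\begin{theorem}\label{complexity}~
\begin{enumerate}
\item For every $\alpha<\omega_1$, the set of strongly surjective orders of Hausdorff rank at most $\alpha$ is $\mathbf\Sigma^0_{2\alpha+2}$-complete.
\item Both $\scat\cap\StS$ and $\scat\setminus\StS$ are $\Pi^1_1$.
\item The closure of $\StS$ under equimorphism is $\Sigma^1_1$ and $\mathbf\Sigma^1_1$-complete.
\end{enumerate}
\end{theorem}

The first half of (2) is the upper bound of \cite{CCM2}, for which we obtain a short proof. The second half shows that, among scattered orders, strong surjectivity is also an analytic property. For the complexity of the rank classes themselves, see \cite{AR}.

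Uncountable strongly surjective orders exist under PFA \cite{CCM2}, under $\mathrm{MA}_{\aleph_1}$ \cite{PM}, and under $\Diamond^+$ \cite{CCM2,Sou}. Soukup \cite{Sou} showed that CH does not yield one, and \cite{CCM2} asks whether $\Diamond$ does. For the related problem of finding a minimal Aronszajn line, $\Diamond^+$ has since been weakened to $\Diamond$ \cite{CEM}. For strong surjectivity this cannot be done.

\begin{theorem}\label{diamond}
If $\kappa$ is inaccessible, then the L\'evy collapse $\Col$ forces that $\Diamond$ holds and that every strongly surjective order is countable.
\end{theorem}

In that model Theorem \ref{classification} therefore lists the strongly surjective orders of all cardinalities.

The paper is organized as follows. Section \ref{sec:ind} attaches a universal order to each indecomposable type, and shows that minimal decompositions are rigid. Section \ref{sec:class} combines these two facts to prove Theorem \ref{classification}. Section \ref{sec:compl} proves Theorem \ref{complexity}. Section \ref{sec:unc}, which can be read independently, proves Theorem \ref{diamond} and ends with a question.

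\subsection{Notation}
Orders, summands and convex sets are non-empty unless we say otherwise. The reverse of $L$ is $L^\star$, and $LK$ is the sum of $K$ copies of $L$. We write $K<_iL$ if $K\inj L$ and $L\not\inj K$, and we say that $L$ \emph{maps onto} $K$ if $K\strong L$. A \emph{cut} is a partition $L=X+Y$. It is a \emph{gap} if $X$ has no maximum and $Y$ has no minimum. An order is \emph{bounded} if it has both endpoints. Each statement has a \emph{mirror image}, obtained by reversing all orders, which we use freely. All orders in Sections \ref{sec:ind}--\ref{sec:compl} are countable.

\section{Indecomposable orders}\label{sec:ind}

We rely on three known facts.
\begin{enumerate}
\item[(F1)] The countable orders are well-quasi-ordered by $\inj$ \cite{Lav} and by $\strong$ \cite{Lan,CCM1}.
\item[(F2)] If $L$ is scattered then $L+L\not\inj L$ (see \cite[Section 2]{CCM2}).
\item[(F3)] Only countably many equimorphism types embed into a given countable scattered order \cite{Lav}. This also follows from Proposition \ref{classes}, whose proof does not use it.
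\end{enumerate}

\subsection{Gluing epimorphisms}
Every order maps onto its intervals $[a,b]$, $[a,{\to})$ and $({\leftarrow},b]$. The next lemma is a form of the definition by pieces of \cite{CCM2}.

\begin{lemma}\label{glue}
Let $I\subseteq\Z$ be convex and let $K=\sum_{n\in I}K_n$, with no gap between consecutive summands. Let $(L_n)_{n\in I}$ be an increasing sequence of disjoint convex subsets of $L$ with $K_n\strong L_n$. Assume that $\bigcup_nL_n$ is cofinal in $L$ if $K$ has no maximum, and coinitial in $L$ if $K$ has no minimum. Then $K\strong L$.
\end{lemma}

\begin{proof}
Take the union of the epimorphisms $L_n\to K_n$. Send the points between $L_n$ and $L_{n+1}$ to $\max K_n$ if it exists, and to $\min K_{n+1}$ otherwise. Send the remaining points to the endpoints of $K$.
\end{proof}

The lemma also applies when consecutive pieces of $K$ share an endpoint, since $K$ is then an image of the sum of the pieces.

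As in \cite{CCM2}, which builds on \cite{Lan}, call $K$ \emph{stable} if $K\strong[k,{\to})$ for all $k\in K$. Call $K$ \emph{costable} if $K^\star$ is stable. A stable order has a minimum, its final segments $[k,{\to})$ are stable, and if scattered it is right indecomposable. By (F1), every order has a stable final segment: take a $\strong$-minimal one of the form $[k,{\to})$.

\begin{lemma}\label{finitesum}
Every scattered order $K$ is a finite sum of orders each of which is stable or costable.
\end{lemma}

\begin{proof}
Call an initial segment \emph{good} if it is empty or is such a sum. Let $X$ be the union of the good segments. A good segment other than $K$ can be prolonged by a costable initial segment of its complement. So $X\neq\emptyset$, and it suffices to show that $X$ is good.

Take a good $X_0$ meeting a stable final segment of $X$. We may assume $X_0\neq X$. Let $Y$ be a costable initial segment of $X\setminus X_0$. If $Y$ is a singleton, then $X\setminus X_0$ is stable. Otherwise $Y$, being scattered, has two consecutive points $y<y'$. Then $X$ is the sum of $X_0$, the costable order $Y\cap({\leftarrow},y]$ and the stable order $X\cap[y',{\to})$.
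\end{proof}

\subsection{Universal orders}
By (F2) the classes $\RI$ and $\LI$ are disjoint. Write $K\ll P$ if either $P\in\RI$ and $K$ embeds into a proper initial segment of $P$, or $P\in\LI$ and $K$ embeds into a proper final segment of $P$. For $P\in\RI$ the following are immediate from the definitions and (F2).
\begin{itemize}
\item $K\ll P$ if and only if $K+P\inj P$. Hence $K\ll P$ implies $K<_iP$.
\item A finite sum of orders $\ll P$ is $\ll P$, and an $\omega$-sum of such orders embeds into $P$.
\item $P$ has no maximum. So if $K\inj P$ has a maximum, or is left indecomposable, then $K\ll P$.
\item If $P'\equiv_iP$, then every embedding of $P$ into $P'$ is cofinal. So $P'\in\RI$, and $\ll$ depends only on equimorphism types.
\end{itemize}

The next definition is a recursion on $<_i$, modelled on Laver's analysis of indecomposable types \cite{Lav}. The summands come in pairs so that every possible gap is present.

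\begin{definition}
Let $\widehat1=1$. For $P\in\RI\cup\LI$, consider the pairs $(A,B)$ of equimorphism types with $A$ right indecomposable, $B$ left indecomposable and $A,B\ll P$. Singletons are allowed. Using (F3), list these pairs as $(A_m,B_m)_{m\in\N}$, each one infinitely often. Let $\widehat P$ be the sum of the orders $\widehat{A_m}+\widehat{B_m}$, arranged in type $\omega$ if $P\in\RI$ and in type $\omega^\star$ if $P\in\LI$.
\end{definition}

Say that an order $X$ \emph{covers} a right indecomposable $A$ if every final segment of $X$ maps onto every $K\inj A$ that has a minimum. Covering a left indecomposable order is the mirror notion. Every order covers $1$. If some final segment of $X$ covers $A$, then $X$ and all its final segments cover every right indecomposable $A'\inj A$.

\begin{lemma}\label{universal}
If $P$ is indecomposable, then $\widehat P\equiv_iP$ and $\widehat P$ covers $P$.
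\end{lemma}

\begin{proof}
We use induction on $<_i$, and may assume $P\in\RI$. By the induction hypothesis each summand of $\widehat P$ is $\ll P$, so $\widehat P\inj P$.

Let $K\inj P$ have a minimum. If $K$ has a maximum then $K\ll P$. Otherwise $K$ is an $\omega$-sum of intervals $[k_m,k_{m+1})\ll P$. By Lemma \ref{finitesum}, in both cases $K$ is a sum of stable or costable orders $\ll P$. The sum is finite in the first case and of type $\omega$ in the second.

A gap between consecutive summands has an infinite stable summand on its left and an infinite costable one on its right. Merge each such pair. The resulting pieces have the form $A$, $B$ or $A+B$, with $A\ll P$ stable and $B\ll P$ costable, and there is no gap between consecutive pieces. By the induction hypothesis $A\strong\widehat A$ and $B\strong\widehat B$. So for each piece, infinitely many summands of $\widehat P$ have a convex subset which maps onto it. By Lemma \ref{glue}, every final segment of $\widehat P$ maps onto $K$.

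Taking for $K$ a final segment $[p,{\to})$ of $P$ gives $P\inj\widehat P$.
\end{proof}

\subsection{Rigidity of minimal decompositions}
In a minimal decomposition no term is absorbed by a neighbour. In particular,
\begin{equation}\label{reduced}
\text{if $P_j\in\LI$, then $P_{j+1}\not\ll P_j$.}
\end{equation}
The following lemma belongs to the circle of ideas around Jullien's uniqueness theorem.

\begin{lemma}\label{rigid}
Let $L=P_1+\dots+P_n$, where $(P_1,\dots,P_n)$ is a minimal decomposition.
\begin{enumerate}
\item An initial segment of $L$ into which $P_1+\dots+P_i$ embeds meets $P_i$. So does a final segment into which $P_i+\dots+P_n$ embeds.
\item Every $L'\equiv_iL$ can be written as $P'_1+\dots+P'_n$ with $P'_k\equiv_iP_k$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e$ embed $P_1+\dots+P_i$ into $L$. We show by induction on $j\leq i$ that $e$ sends a final segment of $P_j$ into $P_j+\dots+P_n$. This is clear for $j=1$. Assume it for some $j<i$. If $P_j$ is right indecomposable, then $P_j+1\not\inj P_j$, so all of $e(P_{j+1})$ lies above $P_j$. If $P_j\in\LI$, then $e(P_{j+1})$ lies above a point of $P_j$, and by \eqref{reduced} it is not included in $P_j$. Either way the claim holds for $j+1$. The second assertion is the mirror image of the first.

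(2) Take embeddings $e:L'\to L$ and $e':L\to L'$, and put $P'_k=e^{-1}(P_k)$. By symmetry assume that $P_k$ is right indecomposable. The map $e\circ e'$ sends no point of $P_k$ above $P_k$, since otherwise $P_k+\dots+P_n$ would embed into $P_{k+1}+\dots+P_n$, against (1). By the proof of (1), it therefore sends a final segment $F$ of $P_k$ into $P_k$. Hence $P_k\inj e'(F)\subseteq P'_k\inj P_k$.
\end{proof}

\section{The classification}\label{sec:class}

Let $A\in\RI$ and $B\in\LI$. An embedding of $A+B$ into a finite sum sends a final segment of $A$ into a single summand, and likewise an initial segment of $B$. Hence
\begin{equation}\label{split}
g(P_i+\dots+P_j)=\bigcup_{i\leq k\leq j}g(P_k)\ \cup\bigcup_{i\leq k<m\leq j}r(P_k)\times l(P_m).
\end{equation}
In particular $J_k$ is an upward closed subset of $r(P_k)\times l(P_{k+1})$. Note also that, for indecomposable $P$, we have $(A,B)\in g(P)$ if and only if $A,B\ll P$.

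\subsection{Coherence is necessary}

\begin{proposition}\label{necessary}
The minimal decomposition of a scattered strongly surjective order $L$ is coherent.
\end{proposition}

\begin{proof}
By Lemma \ref{rigid}(2) we may assume $L=P_1+\dots+P_n$.

Let $F$ be a stable final segment of $P_n$. If $A\in r(L)$, an epimorphism $L\to A$ maps $F$ onto a final segment of $A$, so $A\inj F$. Thus, if $r(L)$ is not empty, $F$ is its greatest element. Together with the mirror argument this gives (a).

For (b) and (c) we first prove:
\begin{itemize}
\item[$(*)$] If $i<j$, $A\in r(P_i)$ and $B\in l(P_j)$, then there is a cut $L=X+Y$ such that $X$ meets $P_i$, $Y$ meets $P_j$, $A$ embeds into every final segment of $X$, and $B$ embeds into every initial segment of $Y$.
\end{itemize}
Let $X_0$ be $P_1+\dots+P_i$ if $P_i\in\RI$, and $P_1+\dots+P_i+A$ if $P_i\in\LI$. In both cases $X_0\equiv_iP_1+\dots+P_i$, and $A$ embeds into every final segment of $X_0$. Define $Y_0\equiv_iP_j+\dots+P_n$ symmetrically from $B$. As $X_0+Y_0\inj L$, there is an epimorphism $L\to X_0+Y_0$. Let $X$ and $Y$ be the preimages of $X_0$ and $Y_0$. They meet $P_i$ and $P_j$ respectively, by Lemma \ref{rigid}(1), and $(*)$ follows.

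The cut in $(*)$ lies either inside some $P_k$ with $i\leq k\leq j$, or between $P_k$ and $P_{k+1}$ with $i\leq k<j$. In the first case $(A,B)\in g(P_k)$, and in the second $(A,B)\in g(P_k+P_{k+1})$. By \eqref{split} this gives (c).

Finally, let $F$ be a stable final segment of $P_k$ and $F'$ a costable initial segment of $P_{k+1}$. For $(A,B)\in J_k$, apply $(*)$ with $i=k$ and $j=k+1$. By the definition of $J_k$, the cut can only be the one between $P_k$ and $P_{k+1}$. So $A\inj F$ and $B\inj F'$. Thus, if $J_k$ is not empty, $(F,F')$ is its greatest element. This gives (b).
\end{proof}

\subsection{Coherence is sufficient}
Fix a coherent minimal decomposition $(P_1,\dots,P_n)$.

\begin{definition}\label{defU}
Let $B_0$, $A_n$ and $(A_k,B_k)$, for $1\leq k<n$, be the greatest elements of $l(P_1)$, $r(P_n)$ and $J_k$. They are undefined when the corresponding set is empty. Put $U=U(P_1,\dots,P_n)=U_1+\dots+U_n$, where
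\[
U_k=\begin{cases}
\widehat{B_{k-1}}+\widehat{P_k}&\text{if }P_k\in\RI,\\
\widehat{P_k}+\widehat{A_k}&\text{if }P_k\in\LI,\\
1&\text{if }P_k=1,
\end{cases}
\]
and undefined terms are omitted.
\end{definition}

When defined, $B_{k-1}$ and $A_k$ embed into $P_k$. So the term added to $\widehat{P_k}$ is $\ll P_k$, and $U_k\equiv_iP_k$. By Lemma \ref{universal}, $U_k$ covers $P_k$, $B_{k-1}$ and $A_k$.

\begin{lemma}\label{place}
Let $i<j$, let $A\inj P_i$ be right indecomposable, and let $B\inj P_j$ be left indecomposable. There is a cut $U=X+Y$ such that:
\begin{enumerate}
\item $X$ covers $A$ and $Y$ covers $B$;
\item $X$ meets $U_i$, and includes it if $P_i$ is right indecomposable;
\item $Y$ meets $U_j$, and includes it if $P_j$ is left indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $B=1$. If $P_i$ is right indecomposable, cut just after $U_i$. Otherwise $A\ll P_i$, and we cut in the middle of a summand $\widehat A+\widehat1$ of $\widehat{P_i}$. The case $A=1$ is symmetric.

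Now let $A$ and $B$ be infinite. Enlarging them, we may assume that $A=P_i$ if $P_i\in\RI$, and that $B=P_j$ if $P_j\in\LI$. By (c) there are two possibilities.

If $(A,B)\in J_k$ with $i\leq k<j$, cut between $U_k$ and $U_{k+1}$. This works because $A\inj A_k$ and $B\inj B_k$.

Otherwise $A,B\ll P_k$ for some $k$ with $i\leq k\leq j$, and we cut in the middle of a summand $\widehat A+\widehat B$ of $\widehat{P_k}$. If $P_i\in\RI$ then $k\neq i$, since $P_i\not\ll P_i$. So (2) holds, and (3) is symmetric.
\end{proof}

\begin{proposition}\label{sufficient}
The order $U$ is strongly surjective.
\end{proposition}

\begin{proof}
Let $K\subseteq U$. Let $i_1<\dots<i_m$ be the indices $i$ such that $K$ meets $U_i$, and put $K_t=K\cap U_{i_t}$. Choose $a_t\leq b_t$ in $K_t$ such that $B^t=({\leftarrow},a_t]_{K_t}$ is costable and $A^t=[b_t,{\to})_{K_t}$ is stable.

For $1\leq t<m$, let $U=X_t+Y_t$ be the cut given by Lemma \ref{place} for $i_t$, $i_{t+1}$, $A^t$ and $B^{t+1}$. Put $Y_0=X_m=U$. By (a), $Y_0$ covers $B^1$ and $X_m$ covers $A^m$.

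Let $V_t=Y_{t-1}\cap X_t$. Both $Y_{t-1}$ and $X_t$ meet $U_{i_t}$, and one of them includes it, so $V_t\neq\emptyset$. Therefore $U=V_1+\dots+V_m$, and $V_t$ covers both $B^t$ and $A^t$. It remains to show $K_t\strong V_t$.

This is trivial if $P_{i_t}=1$, so by symmetry let $P_{i_t}\in\RI$. Then $V_t$ includes a final segment of $\widehat{P_{i_t}}$. Write $V_t=V^-+T+V^+$, where $T$ is a final segment of $\widehat{P_{i_t}}$, $V^-$ is non-empty, and $V^+$ may be empty. We have $B^t\strong V^-$. If $V^+$ is empty, we use $[a_t,{\to})_{K_t}\strong T$, which holds by Lemma \ref{universal}. Otherwise we use $[a_t,b_t]_{K_t}\strong T$ and $A^t\strong V^+$. In both cases the union of the epimorphisms maps $V_t$ onto $K_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Part (1) follows from Propositions \ref{necessary} and \ref{sufficient}. If $L$ is strongly surjective, then its decomposition is coherent and $U\inj L$, so $U\strong L$. Conversely, suppose that the decomposition is coherent and $U\strong L$. Every $K\inj L$ embeds into $U$, so $K\strong U\strong L$. This proves (2). Two equimorphic strongly surjective orders are $\equiv_s$-equivalent, and every countable non-scattered order is equimorphic to $\Q$. The last assertion follows.
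\end{proof}

\begin{example}
The minimal decomposition of an ordinal is its Cantor normal form. Conditions (b) and (c) are then vacuous, and (a) says that all terms are equal. This recovers the characterization in \cite{CCM1}.

Let $P=\sum_{m\in\omega}(\omega^m)^\star$. The orders
\[
P,\qquad(\omega^\omega)^\star+\omega+P,\qquad(\omega^2)^\star+\omega^2+\omega+(\omega^2)^\star+\omega^2
\]
violate (a), (b) and (c) respectively. So none of them is equimorphic to a strongly surjective order.
\end{example}

\section{The complexity of strong surjectivity}\label{sec:compl}

We work in the Polish space $\lin\subseteq2^{\N\times\N}$ of linear orders on subsets of $\N$. The relations $\inj$ and $\strong$ are $\Sigma^1_1$, and $\scat$ is $\Pi^1_1$ and $\mathbf\Pi^1_1$-complete.

Let $\I$ be a class of bounded orders. Say that $K$ \emph{realizes} $\I$ if $K$ has a minimum, all its intervals $[a,b]$ are in $\I$, and for all $C\in\I$ and $k\in K$ there is $k'>k$ with $C\strong[k,k']$. Let $\I(K)$ be the class of bounded orders that are images of some interval $[a,b]$ of $K$.

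\begin{lemma}\label{realize}~
\begin{enumerate}
\item An infinite stable order $K$ realizes $\I(K)$.
\item Suppose that $K$ realizes $\I$. Let $(C_m)_{m\in\N}$ be a sequence from $\I$ in which every member of $\I$ occurs, up to $\equiv_s$, infinitely often. Then $K\equiv_s\sum_{m\in\omega}C_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $[a,b]$ and $k$, map $[k,{\to})$ onto $K$ and take a point $k'$ sent above $b$. Then $k'>k$ and $[a,b]\strong[k,k']$.

(2) Write $K$ as a union of intervals $[k_j,k_{j+1}]$, $j\in\N$. Each is an image of infinitely many $C_m$. Conversely, the $C_m$ are images of an increasing cofinal sequence of disjoint intervals of $K$. Apply Lemma \ref{glue} in both directions.
\end{proof}

\subsection{Orders of bounded rank}
We use the Hausdorff rank given by iterated finite condensation (see \cite[Chapter 5]{Ros}); its numbering differs from the one in \cite{CCM2}. Finite orders have rank $0$. For $\alpha>0$, let $x\sim_\alpha y$ if the closed interval between $x$ and $y$ has rank less than $\alpha$. This is an equivalence relation with convex classes, and $L$ has rank at most $\alpha$ if there are finitely many classes. Every scattered order has a countable rank, the rank is monotone under $\inj$, and $\omega^\alpha m$ has rank $\alpha$.

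\begin{proposition}\label{classes}
For each $\alpha<\omega_1$ there are countably many $\equiv_s$-classes of orders of rank at most $\alpha$, and each of them is $\mathbf\Sigma^0_{2\alpha+2}$.
\end{proposition}

\begin{proof}
We use induction on $\alpha$; the case $\alpha=0$ is clear. Let $\alpha>0$, and let $Q$ be the set of $\equiv_s$-classes of bounded orders of rank less than $\alpha$. It is countable, and it is well-quasi-ordered by $\strong$. A downward closed subset of $Q$ is determined by the finitely many minimal elements of its complement, so there are countably many such subsets.

For $x,y\in\N$ and any $Q'\subseteq Q$, the set
\begin{equation}\label{basic}
\{L\in\lin\mid x\leq_Ly\text{ and the class of }[x,y]_L\text{ is in }Q'\}
\end{equation}
is $\mathbf\Sigma^0_{2\alpha}$, because $2\beta+2\leq2\alpha$ for $\beta<\alpha$. In particular ``$x\sim_\alpha y$'' is a $\mathbf\Sigma^0_{2\alpha}$ property of $L$.

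Let $L$ have $\sim_\alpha$-classes $E_1<\dots<E_m$. Choose $a_j\leq b_j$ in $E_j$ such that the \emph{tails} $E_j\cap({\leftarrow},a_j]$ and $E_j\cap[b_j,{\to})$ are costable and stable respectively. By Lemma \ref{realize}(1), an infinite tail realizes a downward closed subset of $Q$, in the mirror sense for left tails. A \emph{description} of $L$ records:
\begin{itemize}
\item the numbers $a_1,b_1,\dots,a_m,b_m$ and the classes of the intervals $[a_j,b_j]$;
\item for each tail, either that it is a singleton, or a downward closed subset of $Q$ which it realizes.
\end{itemize}
There are countably many descriptions. Two orders that fit the same description are $\equiv_s$-equivalent. Indeed, corresponding tails are equivalent by Lemma \ref{realize}(2), and the epimorphisms between corresponding pieces agree at the points $a_j$ and $b_j$.

An order fits a given description when the following hold: the $a_j$ and $b_j$ are correctly ordered; every point is $\sim_\alpha$-equivalent to exactly one $a_j$; and the intervals $[a_j,b_j]$ and the tails are as recorded. For $C$ in a class from $Q$, the statement ``there is $y>x$ with $y\sim_\alpha x$ and $C\strong[x,y]$'' defines a countable union of sets \eqref{basic}. So all these conditions are countable intersections of Boolean combinations of $\mathbf\Sigma^0_{2\alpha}$ sets, and hence are $\mathbf\Pi^0_{2\alpha+1}$. Each $\equiv_s$-class of rank at most $\alpha$ is thus a countable union of $\mathbf\Pi^0_{2\alpha+1}$ sets.
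\end{proof}

\begin{proof}[Proof of Theorem \ref{complexity}(1)]
Since $\StS$ is invariant under $\equiv_s$, the upper bound follows from Proposition \ref{classes}.

Zafrany \cite{Zaf} proved that, for $0<\mu<\omega_1$, the subsets of $\omega^\mu$ of order type less than $\omega^\mu$ form a $\mathbf\Sigma^0_{2\mu}$-complete set. Take $\mu=\alpha+1$ and consider the continuous map $S\mapsto S+\omega^\alpha$. If $S$ has type less than $\omega^{\alpha+1}$, its value has type $\omega^\alpha m$, which is strongly surjective of rank $\alpha$. Otherwise its value has type $\omega^{\alpha+1}+\omega^\alpha$, which is not strongly surjective.
\end{proof}

\subsection{All scattered orders}
For $\strong$, the next proposition is close to the uniformization theorem of \cite{CCM2}, and we borrow from there the use of hyperarithmetic convex sets. We need it for $\inj$ as well.

\begin{proposition}\label{coanalytic}
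The restrictions of $\inj$ and $\strong$ to $\scat\times\scat$ are $\Pi^1_1$.
\end{proposition}

\begin{proof}
Let $\preceq$ be either relation, and let $K,L\in\scat$. Consider the following rules for a relation $R$ between convex sets $C\subseteq K$ and $D\subseteq L$. Each has the conclusion $C\mathrel RD$.
\begin{enumerate}
\item[(R0)] $C$ is a singleton.
\item[(R1)] $C=C_0+C_1$ and $D=D_0+D_1$, with $C_0\mathrel RD_0$ and $C_1\mathrel RD_1$.
\item[(R2)] $C$ has a minimum $c_0$, and for all $c\in C$ and $d\in D$ there is $d'>d$ in $D$ with $[c_0,c]\mathrel R[d,d']$. We include the mirror rule.
\item[(R3)] (Only for $\inj$.) $C\mathrel RD_0$ for some $D_0\subseteq D$.
\end{enumerate}
The relation $\preceq$ is closed under the rules; for (R2) and $\strong$ use Lemma \ref{glue}.

Conversely, let $R$ be closed under the rules. We show by $<_i$-induction on $C$ that $C\preceq D$ implies $C\mathrel RD$. If $C=C_1+\dots+C_m\preceq D$, then $D=D_1+\dots+D_m$ with $C_j\preceq D_j$. So by Lemma \ref{finitesum}, (R0), (R1) and symmetry, we may assume that $C$ is infinite and stable. In the case of $\inj$, by (R3) we may also assume that $C$ embeds cofinally into $D$. Then $C\preceq D\cap[d,{\to})$ for every $d\in D$. Hence for each $c\in C$ there is $d'>d$ in $D$ with $[c_0,c]\preceq[d,d']$. As $[c_0,c]\ll C$, the induction hypothesis and (R2) give $C\mathrel RD$.

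Let $e$ be a pair of sequences of convex subsets of $K$ and of $L$, beginning with $K$ and $L$. Let $R_e$ be the least relation between the listed sets that is closed under the rules, restricted to listed sets. Then $R_e$ is included in $\preceq$, with equality if $e$ lists all convex sets. The statement $K\mathrel{R_e}L$ is $\Pi^1_1$ in $(K,L,e)$, since closure under the rules is arithmetical.

The convex subsets of a scattered $K$ form a countable set which is arithmetical in $K$. By the effective perfect set theorem and boundedness, they can be listed by a $\Delta^1_1(K)$ sequence \cite[Section 4F]{Mos}. So $K\preceq L$ if and only if $K\mathrel{R_e}L$ for some $e\in\Delta^1_1(K,L)$. This is a $\Pi^1_1$ condition \cite[4D.3]{Mos}.
\end{proof}

A \emph{catalogue} of $L$ is a sequence $(K_m)_{m\in\N}$ of orders embedding into $L$ such that every suborder of $L$ is $\equiv_s$-equivalent to some $K_m$. By Proposition \ref{classes}, every scattered order has a catalogue.

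\begin{lemma}\label{catalogue}
There is a $\Sigma^1_1$ condition on $L$ and $(K_m)_m$ which, for scattered $L$, holds if and only if $(K_m)_m$ is a catalogue of $L$.
\end{lemma}

\begin{proof}
Assume that all $K_m$ embed into $L$, which is a $\Sigma^1_1$ condition. For finite $F\subseteq\N$, let $D_F$ be the set of $m$ such that $K_m$ is bounded and $K_j\not\strong K_m$ for all $j\in F$. Call the following countably many orders \emph{derived}:
\begin{itemize}
\item the order $1$ and the sums $K_j+K_m$;
\item for each non-empty $D_F$, an $\omega$-sum and an $\omega^\star$-sum of the orders $K_m$, $m\in D_F$, formed in a fixed recursive way so that each occurs infinitely often.
\end{itemize}
We claim that $(K_m)_m$ is a catalogue if and only if every derived order that embeds into $L$ is $\equiv_s$-equivalent to a term.

Necessity is clear. For sufficiency we show by $<_i$-induction that each $K\inj L$ is equivalent to a term. By Lemma \ref{finitesum} and symmetry we may assume that $K$ is infinite and stable. The members of $\I(K)$ are $\ll K$, so they are equivalent to terms. By (F1), $\{m\mid K_m\in\I(K)\}=D_F$ for some finite $F$. By Lemma \ref{realize}, $K$ is equivalent to a derived order, and the claim follows.

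All the orders involved are scattered. On such orders $\inj$, $\strong$ and their negations have $\Sigma^1_1$ definitions, by Proposition \ref{coanalytic}. After an existential quantifier for the set $\{(j,m)\mid K_j\strong K_m\}$, the criterion is therefore $\Sigma^1_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexity}(2) and (3)]
By Proposition \ref{coanalytic}, the condition
\[
L\in\scat\ \wedge\ \forall K\,(K\inj L\Rightarrow K\strong L)
\]
is $\Pi^1_1$. On the other hand, a scattered $L$ is strongly surjective if and only if it has a catalogue with $K_m\strong L$ for all $m$. By Lemma \ref{catalogue} this is a $\Sigma^1_1$ condition on $\scat$, so $\scat\setminus\StS$ is $\Pi^1_1$.

An order is equimorphic to a strongly surjective one if and only if it is non-scattered or has a catalogue with a $\strong$-greatest term. This is $\Sigma^1_1$, again by Lemma \ref{catalogue}. For hardness consider $L\mapsto L\omega+1$. If $L$ is not scattered, the value is equimorphic to $\Q$. If $L$ is scattered, the value has minimal decomposition $(L\omega,1)$, which violates (a). By Theorem \ref{classification}(1), the map reduces $\lin\setminus\scat$ to our set.
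\end{proof}

\section{Uncountable orders and $\Diamond$}\label{sec:unc}

An \emph{Aronszajn line} is an uncountable order into which neither $\omega_1$, nor $\omega_1^\star$, nor any uncountable set of reals embeds. It has size $\aleph_1$. Theorem \ref{diamond} reduces to the following statement.

\begin{proposition}\label{kill}
For every Aronszajn line $L$ there is a $\sigma$-closed forcing $\mathbb S$ of size at most $2^{\aleph_1}$ such that, for every $\sigma$-closed $\mathbb T$, the product $\mathbb S\times\mathbb T$ forces that $L$ is not strongly surjective.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{diamond} from Proposition \ref{kill}]
Let $G$ be generic for $\Col$. It is standard that $\Diamond$, and hence CH, holds in $V[G]$. Suppose that $L\in V[G]$ is uncountable and strongly surjective. Soukup \cite[Section 3]{Sou} proved that if $2^{\aleph_0}<2^{\aleph_1}$ then every such order is an Aronszajn line. So we may assume that $L$ is an Aronszajn line with domain $\omega_1$.

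By the $\kappa$-chain condition, $L$ belongs to the extension $V'$ given by a proper initial part of the collapse. In $V'$, $L$ is an Aronszajn line and $\kappa$ is inaccessible, and $V[G]$ is an extension of $V'$ by $\Col$. Take $\mathbb S\in V'$ as in Proposition \ref{kill}. As $\mathbb S$ is $\sigma$-closed and of size less than $\kappa$, the collapse is forcing equivalent to $\mathbb S\times\Col$ (see \cite[Section 14]{Cum}). So $L$ is not strongly surjective in $V[G]$, a contradiction.
\end{proof}

Fix an Aronszajn line $L$. We use two of its properties.
\begin{enumerate}
\item[(A1)] For countable $D\subseteq L$ there are only countably many sets $\{d\in D\mid d<x\}$ with $x\in L$.
\item[(A2)] Every uncountable $X\subseteq L$ has an uncountable subset $X'$ such that uncountably many points of $X$ lie between any two points of $X'$.
\end{enumerate}
If (A1) failed, choosing one $x$ for each set would give an uncountable suborder of $L$ that embeds into the reals. For (A2), identify two points of $X$ when countably many points of $X$ lie between them. The classes are countable, because $\omega_1,\omega_1^\star\not\inj L$. Pick one point from each.

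A \emph{packing} is a family of pairwise disjoint intervals $[a,b]$ of $L$ with $a<b$. The \emph{interior} of $[a,b]$ is $(a,b)$. Call $X\subseteq L$ \emph{narrow} if every packing whose endpoints all lie in $X$ is countable. The proof of Proposition \ref{kill} splits according to whether $L$ has an uncountable narrow subset.

In both cases $\mathbb S$ consists of countable partial functions, ordered by reverse inclusion, and it adds a suborder $\dot K$ of $L$. For $p\in\mathbb P=\mathbb S\times\mathbb T$, we write $\dom(p)$ for the domain of the first coordinate of $p$.

\subsection{Lines with an uncountable narrow subset}

\begin{lemma}\label{narrow}
Let $X\subseteq L$ be narrow.
\begin{enumerate}
\item If $Z\subseteq X$, then all but countably many $x\in Z$ have the following property: for each $v\in X\setminus\{x\}$, some point of $Z$ lies strictly between $x$ and $v$.
\item Every family of intervals $(a,b)$ with $a,b\in X$ has a countable subfamily covering the same points of $X$.
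\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, by symmetry, uncountably many $x\in Z$ have some $v_x>x$ in $X$ with $(x,v_x)\cap Z=\emptyset$. If $x<x'$ are two such points, then $v_x\leq x'$. So each $[x,v_x]$ meets at most two of the others, and we can extract an uncountable packing.

(2) Otherwise choose members $(a_\eta,b_\eta)$ of the family and points $x_\eta\in X\cap(a_\eta,b_\eta)$, for $\eta<\omega_1$, with $x_\eta$ outside all earlier intervals. Each $(a_\eta,b_\eta)$ contains only countably many of the points $x_\zeta$. Let $Z$ be given by (A2) for $\{x_\eta\mid\eta<\omega_1\}$. If $x_\eta\in Z$, then $(x_\eta,b_\eta)\cap Z=\emptyset$. This contradicts (1).
\end{proof}

The next argument ends with a splitting construction, as in Silver's proof that $\sigma$-closed forcing adds no branches to $\omega_1$-trees.

\begin{proof}[Proof of Proposition \ref{kill}, first case]
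Let $X\subseteq L$ be uncountable and narrow. Let $\mathbb S$ consist of the countable partial functions from $X$ to $2$, and let $\dot K$ name the set of points given value $1$. Suppose that $p_\emptyset\in\mathbb P$ forces that $\dot f:L\to\dot K$ is an epimorphism.

For $p\leq p_\emptyset$, let $\mathcal O_p$ be the family of intervals $(a,b)$, with $a<b$ in $X$, such that for some $y\in L$ one extension of $p$ forces $\dot f(y)=a$ and another forces $\dot f(y)=b$. Put $Z_p=X\setminus\bigcup\mathcal O_p$.

We claim that $Z_p$ is countable. Otherwise there is $x\in Z_p\setminus\dom(p)$ with the property in Lemma \ref{narrow}(1) for $Z=Z_p$. Some extension of $p$ puts $x$ into $\dot K$ and forces $\dot f(y)=x$, for a suitable $y$. Another one keeps $x$ out of $\dot K$ and forces $\dot f(y)=v$, for some $v\neq x$. The interval between $x$ and $v$ is then in $\mathcal O_p$ and meets $Z_p$, which is absurd.

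Let $M$ be a countable elementary submodel of a large $H_\theta$ containing all these objects, and fix $x\in X\setminus M$. For $p\leq p_\emptyset$ in $M$ we have $Z_p\subseteq M$. So $x$ lies in a member of $\mathcal O_p$, and by Lemma \ref{narrow}(2) in one that belongs to $M$. Hence we can recursively choose $y_s\in L\cap M$ and conditions $p_{s0},p_{s1}\leq p_s$ in $M$, for $s\in2^{<\omega}$, such that
\[
p_{s0}\Vdash\dot f(y_s)<x,\qquad p_{s1}\Vdash\dot f(y_s)>x.
\]
No $p_s$ has $x$ in its domain. So for each $z\in2^\omega$ some lower bound of the conditions $p_{z\restriction n}$ forces $x\in\dot K$, and forces $\dot f(w_z)=x$ for some $w_z\in L$. Then $y_{z\restriction n}<w_z$ if and only if $z(n)=0$. Thus the sets $\{d\in L\cap M\mid d<w_z\}$ are pairwise distinct, contradicting (A1).
\end{proof}

\subsection{Lines without uncountable narrow subsets}
Assume now that every narrow subset of $L$ is countable. We shall find a nested sequence of intervals such that preimages of their endpoints are decided while it is still undecided whether $\dot K$ meets their intersection. Soukup \cite{Sou} used an obstruction of this kind for separable suborders, where a countable dense set supplies the intervals. Here they are chosen generically, with the help of the next lemma.

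\begin{lemma}\label{cover}
Let $\mathcal G$ be a set of closed intervals that contains a member of every uncountable packing. Then the interiors of countably many members of $\mathcal G$ cover all but countably many points of $L$.
\end{lemma}

\begin{proof}
Suppose not. For countable $D\subseteq L$, the set $L\setminus D$ splits into countably many maximal convex subsets of $L$, by (A1). So one of these is not included in the interior of any member of $\mathcal G$. For $\eta<\omega_1$, choose such a set $C_\eta$ for $D=\{x_\zeta\mid\zeta<\eta\}$, and choose $x_\eta\in C_\eta$.

Let $X'$ be given by (A2) for $X=\{x_\eta\mid\eta<\omega_1\}$. If $a<b$ are in $X'$, some $x_\eta\in(a,b)$ was chosen after both $a$ and $b$. Then $C_\eta\subseteq(a,b)$, so $[a,b]\notin\mathcal G$. Hence $X'$ is narrow, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kill}, second case]
The set given by (A2) for $X=L$ is not narrow. So there is an uncountable packing $\mathcal F_0$ consisting of uncountable intervals.

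Let $\mathbb S$ consist of the countable partial functions whose arguments are non-empty sequences of closed intervals of $L$, of length at most $\omega$. The value at a finite sequence is a packing, and the value at an infinite sequence is $0$ or $1$. This forcing is $\sigma$-closed and has size at most $2^{\aleph_1}$. Let $h$ be the generic function, extended by $h(\emptyset)=\mathcal F_0$.

The \emph{run} of $y\in L$ is the sequence $I_0,I_1,\dots$ in which $I_n$ is the member of $h(I_0,\dots,I_{n-1})$ having $y$ in its interior. It stops when there is no such member. By $\sigma$-closure all runs belong to the ground model. Let $\dot K$ name the set of points whose run $s$ is finite or satisfies $h(s)=1$. It is not empty, since it contains the endpoints of the members of $\mathcal F_0$.

Suppose that $p_0\in\mathbb P$ forces that $\dot f:L\to\dot K$ is an epimorphism. Choose $I_0\in\mathcal F_0$ which begins no sequence in $\dom(p_0)$. Let $\Phi=\{(p,y,a)\mid p\Vdash\dot f(y)=a\}$. Fix a large regular $\chi$, and a countable $M\prec H_\theta$, with $\theta$ much larger, containing $H_\chi$, $L$, $\mathbb P$, $\Phi$, $p_0$ and $I_0$. Fix $x\in I_0\setminus M$.

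\smallskip
\noindent\emph{Claim.} For each $c\in M\cap H_\chi$ there are a countable $N\prec H_\chi$ with $c\in N\in M$, a packing $\mathcal F\in N$, and an interval $I\in\mathcal F\cap M$, such that $I\cap N=\emptyset$ and $x$ is interior to $I$.
\smallskip

To see this, let $\mathcal G$ be the set of intervals $I$ for which there are a countable $N\prec H_\chi$ containing $c$ and a packing $\mathcal F\in N$ with $I\in\mathcal F$ and $I\cap N=\emptyset$. Every uncountable packing $\mathcal F$ meets $\mathcal G$: take any such $N$ containing $c$ and $\mathcal F$, and note that $N$ meets only countably many members of $\mathcal F$. Since $\mathcal G\in M$, the countable family and the countable exceptional set of Lemma \ref{cover} can be taken in $M$, and then they are subsets of $M$. So $x$ is interior to some $I\in\mathcal G\cap M$. By elementarity $N$ and $\mathcal F$ can be found in $M$. This proves the claim.

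We now construct conditions $p_0\geq p_1\geq\cdots$ and intervals $I_n=[a_n,b_n]$, each of them in $M$, and points $u_n,v_n\in L$. Writing $s_n=(I_0,\dots,I_n)$, we require:
\begin{enumerate}
\item[(i)] $x\in(a_n,b_n)$ and $I_{n+1}\subseteq(a_n,b_n)$;
\item[(ii)] $p_n$ forces $I_m\in h(I_0,\dots,I_{m-1})$ for all $m\leq n$;
\item[(iii)] neither $s_n$ nor any sequence extending it is in $\dom(p_n)$;
\item[(iv)] $p_{n+1}$ forces $\dot f(u_n)=a_n$ and $\dot f(v_n)=b_n$.
\end{enumerate}
Given $p_n$ and $s_n$, apply the claim to $c=(p_n,s_n,L,\mathbb P,\Phi)$ to get $N$, $\mathcal F$ and $I_{n+1}$. The interval $I_{n+1}$ contains $x$ and omits $a_n,b_n\in N$, which gives (i).

By (iii) we can extend $p_n$ to a condition $p'\in N$ by assigning the value $\mathcal F$ to $s_n$. By (i) and (ii), $p_n$ forces that $a_n$ and $b_n$ have the finite run $(I_0,\dots,I_{n-1})$, so that they belong to $\dot K$. Hence there are $p_{n+1}\leq p'$, $u_n$ and $v_n$ satisfying (iv), and we choose them in $N$. Condition (ii) is clear. Every term of every sequence in $\dom(p_{n+1})$ belongs to $N$, whereas $I_{n+1}\notin N$. So (iii) holds at $n+1$, and the construction is complete.

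By (iii), the infinite sequence $s=(I_n)_n$ is in the domain of no $p_n$. So the $p_n$ have lower bounds $q_0$ and $q_1$ forcing $h(s)=0$ and $h(s)=1$ respectively. Both force that every point of $\bigcap_nI_n$ has run $s$.

Now $q_1$ forces $x\in\dot K$, so some extension of $q_1$ forces $\dot f(y)=x$ for some $y\in L$. By (iv), $u_n<y<v_n$ for all $n$, and this is a statement about the ground model. Hence $q_0$ forces $\dot f(y)\in\bigcap_nI_n$. But $q_0$ also forces that $\bigcap_nI_n$ is disjoint from $\dot K$, a contradiction.
\end{proof}

\subsection{A remaining question}
The forcing in the second case collapses $2^{\aleph_1}$ to $\aleph_1$, and this is why Theorem \ref{diamond} uses an inaccessible cardinal. We have been able neither to remove this hypothesis nor to show that it is needed.

\begin{question}
Suppose that $\Diamond$ holds and that every strongly surjective order is countable. Must $\omega_2$ be inaccessible in the constructible universe?
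\end{question}

\end{document}
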